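\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{On Vanishing of the Logarithmic Second Chern Classes\\ and a Characterization of Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sh}{\mathcal S}
\newcommand{\At}{\mathcal A}
\newcommand{\TT}{\mathcal T}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}

\begin{document}

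\maketitle

\begin{abstract}
We classify, in every dimension, the log smooth projective pairs $(X,D)$ with $-(K_X+D)$ nef whose logarithmic second Chern classes vanish. Up to a finite \'etale cover, they are bundles over abelian varieties whose fibers are explicit toric pairs. No stability assumption is made. As an application, one intersection number characterizes toric varieties among simply connected projective manifolds.
\end{abstract}

\section{Introduction}\label{S1}

A classical problem, which goes back to Baldassarri, asks for the structure of the projective manifolds whose last Chern classes vanish (cf.\ \cite{ca}). The second Chern class is the decisive one when the first has a sign. If $K_X$ or $-K_X$ is nef, then $c_2(X).H^{n-2}\geq 0$ for every ample divisor $H$, by Miyaoka \cite{mi} and Ou \cite{ou}; see \cite{ijz} for a recent extension. The case of equality is described in \cite{ou} for nef $-K_X$ and in \cite{im} for nef $K_X$.

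Now let $D$ be a reduced simple normal crossing divisor, and replace $\TT_X$ by $\TT_X(-\log D)$. Winkelmann \cite{wi} determined the pairs for which this bundle is trivial, and Druel and Lo Bianco \cite{dl} those for which it is numerically flat. Iwai \cite{iw} and Druel \cite{dr} treated the equality case of the Bogomolov--Gieseker inequality. All these results need a semistable bundle. But pairs with vanishing second Chern class are often unstable. For $n$ general hyperplanes in $\PP^n$, the logarithmic tangent bundle is $\OO(1)\oplus\OO^{\oplus(n-1)}$.

We solve the problem for all pairs with $-(K_X+D)$ nef. Write $c_i(X,D)=c_i(\TT_X(-\log D))$. We say that $(X,D)$ is \emph{of toric type} if $X$ is a toric variety, $D$ is a sum of invariant prime divisors, and the invariant prime divisors omitted from $D$ are pairwise disjoint.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq 2$, $D$ a reduced simple normal crossing divisor with $-(K_X+D)$ nef, and $H$ an ample divisor. Then $c_2(X,D).H^{n-2}\geq 0$, and the following conditions are equivalent.

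{\rm (i)} $c_2(X,D).H^{n-2}=0$;

{\rm (ii)} $c_i(X,D)=0$ in $H^{2i}(X,\Q)$ for every $i\geq 2$;

{\rm (iii)} after a finite \'etale cover, $(X,D)$ is an analytically locally trivial bundle of pairs over an abelian variety (possibly a point), whose fiber is of toric type.
\end{thm}

The inequality follows quickly from known results. What is new is the classification. The theorem is limited to smooth $X$ and reduced $D$, and we prove nothing about singular pairs or fractional boundaries.

The main idea is to construct a torus action. When $X$ is simply connected, the units of $X\setminus D$ define a fibration over a torus. An extremal contraction shows that its fiber is one of three pairs of dimension at most two. This makes a blow-up of $X$ log Fano, and vanishing theorems then supply enough vector fields.

In \S\ref{S2}, we collect the tools and deduce the characterization of toric varieties. The simply connected case occupies \S\ref{S3}, and the general case is reduced to it in \S\ref{S4}.

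The ground field is $\C$. For the cone, base point free and vanishing theorems, see \cite{km}.

\section{Preliminaries and application}\label{S2}

\begin{defn}\label{2.1}
A \emph{pair} $(X,D)$ consists of a smooth connected projective variety and a reduced simple normal crossing divisor. A morphism $f:X\to Z$ to a smooth variety is \emph{log smooth} if $\TT_X(-\log D)\to f^*\TT_Z$ is surjective. Then $f$ is smooth on $X$ and on every stratum of $D$.

A vector bundle is \emph{generically nef} if $c_1(\mathcal Q).H_1\cdots H_{n-1}\geq 0$ for each of its torsion free quotients $\mathcal Q$ and all ample, hence all nef, divisors $H_j$. For a torsion free sheaf $\GG$ of rank $r$, we put $\Delta(\GG)=2rc_2(\GG)-(r-1)c_1(\GG)^2$.
\end{defn}

We will use the following known results.

\begin{thm}\label{known}
Let $(X,D)$ be a pair of dimension $n\geq 2$, and $H$ an ample divisor.

{\rm (i)} Let $P$ be a nef $\Q$-divisor with $P^2.H^{n-2}>0$. If a torsion free sheaf $\GG$ is semistable with respect to $P.H^{n-2}$, then $\Delta(\GG).H^{n-2}\geq 0$ {\rm (cf.\ \cite{mi}, \cite{la})}.

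{\rm (ii)} Let $\GG$ be reflexive of rank $r$ and $H^{n-1}$-semistable, with $\Delta(\GG).H^{n-2}=0$. Then $\GG$ is locally free, and its twist by $-c_1(\GG)/r$ is nef. It is an iterated extension of projectively flat bundles, each having $c_1/\mathrm{rank}\equiv c_1(\GG)/r$ {\rm (cf.\ \cite[IV.4.1]{na})}. In particular, if $X$ is simply connected, then $\GG$ is a direct sum of copies of one line bundle.

{\rm (iii)} Let $B$ be a $\Q$-divisor with coefficients in $[0,1]$ and simple normal crossing support, such that $K_X+B$ is pseudo-effective. On an adapted cover, every torsion free quotient of the orbifold cotangent bundle of $(X,B)$ has non-negative degree on the pullback of any movable curve class {\rm (cf.\ \cite{cp})}.

{\rm (iv)} Let $f:(X,D)\to(Y,D_Y)$ be a surjective morphism of pairs with connected fibers, such that $f^{-1}(D_Y)\subset D$ and $K_Y+D_Y\sim 0$. If $K_X+D$ is pseudo-effective on a general fiber, then it is pseudo-effective {\rm (cf.\ \cite{fu})}.

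{\rm (v)} Assume that for every $a>0$ there is $b>0$ such that $S^{ab}\TT_X\otimes\OO(bH)$ is generically generated by global sections. Then a finite \'etale cover of $X$ has a smooth morphism with rationally connected fibers onto an abelian variety {\rm (cf.\ \cite{him})}.
\end{thm}

The next lemma is a standard consequence of the theorem of Campana and P\u{a}un. For $D=0$ it is due to Ou \cite{ou}.

\begin{lem}\label{gennef}
If $-(K_X+D)$ is nef, then $\TT_X(-\log D)$ is generically nef.
\end{lem}

\begin{proof}
Let $\varepsilon>0$ be rational, $m$ large and divisible, and $B_m$ a general member of $|m(\varepsilon H-K_X-D)|$. Put $B=D+B_m/m$, and let $\pi$ be an adapted cover. The orbifold cotangent bundle of $(X,B)$ contains $\pi^*\Omega_X(\log D)$, and its first Chern class is $\varepsilon\pi^*H$.

Let $\Sh\subset\Omega_X(\log D)$ be a subsheaf and $\alpha$ a movable class. Apply Theorem \ref{known}(iii) to the quotient by the saturation of $\pi^*\Sh$. We get $c_1(\Sh).\alpha\leq\varepsilon H.\alpha$. Now let $\varepsilon$ tend to $0$ and dualize.
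\end{proof}

The following proposition is Miyaoka's argument \cite{mi} together with its equality case, as analyzed in \cite{ou} and \cite{im}. We prove it in the form needed later.

\begin{prop}\label{filt}
Let $\EE$ be a generically nef vector bundle such that $c=c_1(\EE)$ is nef. Then $c_2(\EE).H^{n-2}\geq 0$. If equality holds, then there is a filtration by subbundles $0=\EE_0\subset\dots\subset\EE_l=\EE$ with the following properties.

{\rm (i)} Each $\GG_i=\EE_i/\EE_{i-1}$ satisfies the assumptions of Theorem \ref{known}{\rm (ii)}.

{\rm (ii)} $c_1(\GG_i)\equiv a_ic$, where the numbers $a_i/\mathrm{rank}\,\GG_i$ are non-negative and strictly decreasing.

{\rm (iii)} If $c^2.H^{n-2}>0$, then $\EE_1$ is a line bundle and $a_1=1$.

\noindent In particular, $\EE$ is nef.
\end{prop}

\begin{proof}
We omit the factor $H^{n-2}$ from all intersection numbers. If $c\equiv 0$, then $\EE$ is semistable, and Theorem \ref{known} gives the result with $l=1$. So assume that $c\not\equiv 0$.

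Put $P=c$ if $c^2>0$, and $P=c+\varepsilon H$ with a small rational $\varepsilon>0$ if $c^2=0$. Let $\EE_i$ be the Harder--Narasimhan filtration with respect to $P$. Let $r_i$ and $\gamma_i$ be the rank and the first Chern class of $\GG_i$. Additivity of the Chern character gives
\begin{equation}\label{eq1}
2c_2(\EE)=c^2-\sum_i\frac{\gamma_i^2}{r_i}+\sum_i\frac{\Delta(\GG_i)}{r_i},
\end{equation}
and $\Delta(\GG_i)\geq 0$ by Theorem \ref{known}(i).

(\ref{filt}.1) Assume that $c^2>0$. The numbers $d_i=\gamma_i.c$ are non-negative and their sum is $c^2$. By the Hodge index theorem,
\[ \sum_i\frac{\gamma_i^2}{r_i}\leq\sum_i\frac{d_i^2}{r_i\,c^2}\leq c^2. \]
Hence $c_2(\EE)\geq 0$. Equality forces $r_1=1$, $\gamma_1\equiv c$ and $l\leq 2$.

(\ref{filt}.2) Assume that $c^2=0$. For a saturated subsheaf $\Sh\subset\EE$, the integer $c_1(\Sh).c$ is non-positive. Moreover $c_1(\Sh).H\leq b$ for a constant $b>0$ independent of $\Sh$. Choose $\varepsilon<1/b$. Since $c_1(\EE_i).P\geq 0$, we get $c_1(\EE_i).c=0$. Thus $\gamma_i.c=0$ and $\gamma_i^2\leq 0$ for every $i$. Again $c_2(\EE)\geq 0$, and equality forces each $\gamma_i$ to be proportional to $c$.

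From now on assume that $c_2(\EE)=0$. Then (ii) and (iii) hold, and $\Delta(\GG_i)=0$ by (\ref{eq1}). Since $0\leq\Delta(\GG_i^{**})\leq\Delta(\GG_i)$, the sheaves $\GG_i$ and $\GG_i^{**}$ agree outside a closed set $Z$ of codimension at least $3$.

We claim that $\GG=\GG_i^{**}$ is $H^{n-1}$-semistable. For a proper saturated subsheaf $\Sh\subset\GG$ of rank $r'$, put $\xi(\Sh)=c_1(\Sh)/r'-\gamma_i/r_i$. Then $\xi(\Sh).P\leq 0$. By Grothendieck's boundedness lemma, only finitely many of the classes $\xi(\Sh)$ satisfy $\xi(\Sh).H>0$. Suppose that there is one. Let $P'$ be the first point of the segment from $P$ to $H$ at which one of them, say $\xi(\Sh)$, has degree zero. Then $\GG$, $\Sh$ and $\GG/\Sh$ are $P'$-semistable, and $\xi(\Sh)^2<0$. Therefore
\[ \frac{\Delta(\GG)}{r_i}=\frac{\Delta(\Sh)}{r'}+\frac{\Delta(\GG/\Sh)}{r_i-r'}-\frac{r_ir'}{r_i-r'}\,\xi(\Sh)^2>0, \]
a contradiction. So Theorem \ref{known}(ii) applies to $\GG_i^{**}$.

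Finally, assume by induction that $\EE_{i-1}$ is locally free. On $X\setminus Z$, the sheaf $\EE_i$ is an extension of $\GG_i^{**}$ by $\EE_{i-1}$. Removing $Z$ does not change $H^1$ of a vector bundle, so this extension comes from $X$. Its middle term is $\EE_i$, because $\EE_i$ is reflexive. Hence $\EE_i$ is locally free and $\GG_i=\GG_i^{**}$.
\end{proof}

\begin{lem}\label{toric}
Let $X$ be a smooth projective toric variety, $D$ a reduced invariant divisor, and $\Gamma_1,\dots,\Gamma_k$ the omitted invariant prime divisors.

{\rm (i)} The total Chern class of $\TT_X(-\log D)$ is $\prod_j(1+\Gamma_j)$.

{\rm (ii)} Assume that $(X,D)$ is of toric type and $-(K_X+D)$ is nef. Then $k\leq 2$. If $k=2$, then $-(K_X+D)=g^*\OO(2)$ for a log smooth morphism $g:X\to\PP^1$ whose fibers are toric varieties with their full boundaries.
\end{lem}

\begin{proof}
(i) follows from the exact sequence
\[ 0\to\OO_X^{\oplus\dim X}\to\TT_X(-\log D)\to\bigoplus_j\OO_{\Gamma_j}(\Gamma_j)\to 0. \]

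(ii) is clear for $\dim X\leq 1$. Otherwise, the $\Gamma_j$ are disjoint with nef sum. So each of them is nef, hence base point free. If $k\geq 2$, then the Hodge index theorem shows that they are proportional and have square zero. They define one toric fibration $g:X\to\PP^1$, and each is an invariant reduced fiber. Thus $k=2$, and $g$ is a character with divisor $\Gamma_1-\Gamma_2$. It is log smooth over $\C^*$ by the torus action, and along $\Gamma_j$ because $\Gamma_j$ is transversal to $D$. Its fibers are toric varieties for the kernel of this character.
\end{proof}

As an application of Theorem \ref{main}, we obtain a criterion of a different kind from Shokurov's, which counts boundary components (cf.\ \cite{bmsz}).

\begin{cor}\label{app}
Let $X$ be a simply connected projective manifold of dimension $n\geq 2$, and $H$ an ample divisor.

{\rm (i)} $X$ is toric if and only if there is a pair $(X,D)$ with $-(K_X+D)$ nef and $c_2(X,D).H^{n-2}=0$.

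{\rm (ii)} If moreover $-(K_X+D)$ is ample, then $X\cong\PP^n$ and $D$ is a union of $n$ hyperplanes.
\end{cor}

\begin{proof}
(i) follows from Theorem \ref{main} and Lemma \ref{toric}(i). In (ii), exactly one invariant prime divisor $\Gamma$ is omitted by Lemma \ref{toric}(ii), and $\Gamma$ is ample. All facets of its polytope but one pass through the vertex $0$. The polytope is simple, so it has $n+1$ facets, and $X\cong\PP^n$.
\end{proof}

\section{Proof of the simply connected case}\label{S3}

In this section $X$ is simply connected of dimension $n\geq 2$, the divisor $c=-(K_X+D)$ is nef, and $c_2(X,D).H^{n-2}=0$. We put $\EE=\TT_X(-\log D)$ and $U=X\setminus D$. Note that $\Pic(X)$ is a lattice, and that numerically equivalent line bundles are isomorphic.

By Lemma \ref{gennef}, Proposition \ref{filt} and Theorem \ref{known}(ii), there is an exact sequence of vector bundles
\begin{equation}\label{eq2}
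0\to\GG\to\EE\to\OO_X^{\oplus s}\to 0 .
\end{equation}
Put $r=n-s$. If $c\equiv 0$, then $r=0$. Otherwise let $M$ be the primitive line bundle on the ray spanned by $c$. Then $\GG$ is an iterated extension of $r\geq 1$ positive powers of $M$. So $c=kM$ with $k\geq r$, and $\GG=M^{\oplus r}$ if $k=r$.

If $r\geq 2$, then $c^2.H^{n-2}=0$ by Proposition \ref{filt}(iii). Since $c$ is nef, this equality implies that $c^2.S=0$ for every surface $S\subset X$. We express this by $c^2\equiv 0$.

\begin{lem}\label{fibration}
Let $T=(\C^*)^s\subset Y=(\PP^1)^s$ and $D_Y=Y\setminus T$. There are a sequence of blow-ups of strata $\pi:(X',D')\to(X,D)$, with $D'=\pi^{-1}(D)$, and a morphism $f:X'\to Y$ with the following properties.

{\rm (i)} $\TT_{X'}(-\log D')=\pi^*\EE$ and $f^{-1}(D_Y)\subset D'$.

{\rm (ii)} Over $T$, the morphism $f$ is log smooth with connected fibers. Each such fiber $(F,D_F)$ satisfies $\TT_F(-\log D_F)=\pi^*\GG|_F$.
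\end{lem}

\begin{proof}
Since $H^0(X,\GG^*)=0$, the sequence (\ref{eq2}) shows that $H^0(X,\Omega_X(\log D))$ has dimension $s$ and generates the subbundle $\OO_X^{\oplus s}$. Since $q(X)=0$, residues identify this space with the space of linear relations among the components of $D$ in $\Pic(X)\otimes\C$. Hence it has a basis $d\log u_1,\dots,d\log u_s$, where $u_1,\dots,u_s$ is a basis of the lattice $\OO(U)^*/\C^*$.

Blow-ups of strata separate the zeros and the poles of each $u_j$, and they pull back the logarithmic tangent bundle. This gives $f=(u_1,\dots,u_s)$. All the assertions except connectedness follow from (\ref{eq2}).

The Stein factorization of $f$ over $T$ is a connected finite \'etale cover, hence an isogeny of tori $T'\to T$. The characters of $T'$ are units on $U$. By the choice of the $u_j$, we have $T'=T$.
\end{proof}

We use the same letters for $c$, $M$, $\GG$, $\EE$ and their pullbacks to $X'$. Write $D'=D^h+D^v$, where $D^v=f^{-1}(D_Y)_{\rm red}$. Every component of $D^h$ dominates $Y$.

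\begin{prop}\label{fiber}
Assume that $r\geq 1$. Then a general fiber $(F,D_F)$ is one of the following:

{\rm (I)} $F\cong\PP^1$ and $D_F$ is a point;

{\rm (II)} $F\cong\PP^1$ and $D_F=0$;

{\rm (III)} $F$ is a Hirzebruch surface, $D_F$ is the union of two disjoint sections, $\GG=M^{\oplus 2}$, and $M|_F$ is the class of a fiber of the ruling.
\end{prop}

\begin{proof}
If $M|_F\equiv 0$, then $K_{X'}+D'=-c$ is pseudo-effective by Theorem \ref{known}(iv), which is absurd. So $K_F+D_F=-kM|_F$ is not nef. For $r=1$ this gives (I) or (II).

Let $r\geq 2$, and take a $(K_F+D_F)$-negative extremal ray. The divisor $M$ is ample on the fibers of its contraction, and $M^2\equiv 0$. Hence these fibers have dimension at most one. Apply Kawamata's bound \cite{ka} to $(F,(1-\varepsilon)D_F)$. It gives a curve $l$ in the ray with $-(K_F+(1-\varepsilon)D_F).l\leq 2$. For small $\varepsilon$, integrality yields $kM.l\leq 2$. Thus $r=k=2$, and $F$ is a surface with
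\[ \TT_F(-\log D_F)=M^{\oplus 2}|_F. \]

The divisor $K_F$ is not pseudo-effective, and $F\not\cong\PP^2$ because $M^2\equiv 0$. So $F$ has a fibration over a curve with general fiber $C\cong\PP^1$. The surjection $M^{\oplus 2}|_C\to\mathcal N_{C|F}=\OO_C$ gives $M.C=0$. Therefore $D_F.C=2$, and $M|_F$ is numerically a positive multiple of $C$.

For a component $\sigma$ of $D_F$, the adjunction formula reads
\[ 2g(\sigma)-2+(D_F-\sigma).\sigma=-2M.\sigma . \]
If $\sigma$ is horizontal, then the right hand side is at most $-2$. So $\sigma$ is rational, it is disjoint from $D_F-\sigma$, and $M.\sigma=1$. If $\sigma$ is vertical, then it meets the other vertical components in exactly two points. This would produce a cycle of curves in a fiber, which is impossible.

Hence $F$ is rational, and $D_F$ consists of at most two disjoint rational curves. The topological Euler numbers satisfy
\[ 4\leq e(F)=c_2(F,D_F)+e(D_F)=e(D_F)\leq 4. \]
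This is case (III).
\end{proof}

\begin{lem}\label{fano}
Assume that $r\geq 1$. Then $X'$ carries a boundary $\Theta$ such that $(X',\Theta)$ is Kawamata log terminal and $-(K_{X'}+\Theta)$ is ample. Consequently $H^1(X',\GG)=0$. If $c^2\equiv 0$, then $M$ is generated by global sections.
\end{lem}

\begin{proof}
Let $L$ be ample on $X'$. In each case of Proposition \ref{fiber} there are rational numbers $b>0$ and $t$ with $L|_F\equiv bD_F+t\,c|_F$. Indeed, this is clear for curves. In case (III), the classes $D_F$ and $C$ span $N^1(F)$, and $b=L.C/2$.

The fibers over $T$ are smooth and rational, and $\Pic(T)=0$. So $L-bD^h-tc$ is $\Q$-linearly equivalent to a divisor supported on $D^v$. For $j\gg 0$ we obtain
\[ L+jf^*D_Y\sim_\Q B+tc, \]
where $B$ is effective and its support is exactly $D'$. Put $\Theta=D'-\varepsilon B$. For small $\varepsilon>0$, its coefficients lie in $(0,1)$, and
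\[ -(K_{X'}+\Theta)\sim_\Q(1-\varepsilon t)c+\varepsilon(L+jf^*D_Y) \]
is ample.

By the Kawamata--Viehweg vanishing theorem, nef line bundles on $X'$ have no higher cohomology. Hence $H^1(X',\GG)=0$. By the base point free theorem, $M$ is the pullback of an ample line bundle under a contraction. If $c^2\equiv 0$, then the target is a curve, and it is $\PP^1$ since $q(X')=0$. This gives the last assertion.
\end{proof}

The key step is to extend vector fields from a fiber to $X'$.

\begin{lem}[Case I]\label{caseI}
Some section of $\GG$ restricts to a vector field on $F$ with a simple zero at $D_F$.
\end{lem}

\begin{proof}
Here $\GG=\OO(c)$ and $D^h$ is irreducible. If $z$ is a local equation of $D^h$, then $z\,\partial/\partial z$ defines a canonical nowhere vanishing section of $\EE|_{D^h}$. The forms $d\log u_j$ have no residue along $D^h$, so this section lies in $\GG|_{D^h}$.

It suffices to lift it to $X'$, that is, to show that $H^1(X',c-D^h)=0$. We have
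\[ c-D^h=K_{X'}+(D^v-\varepsilon f^*D_Y)+(2c+\varepsilon f^*D_Y). \]
For small $\varepsilon>0$, the first bracket has coefficients in $(0,1)$. The second is nef, and it is big because $c.F>0$. The Kawamata--Viehweg vanishing theorem completes the proof.
\end{proof}

\begin{lem}[Cases II and III]\label{caseII}
The restriction map
\[ H^0(X',\GG)\to H^0(F,\TT_F(-\log D_F)) \]
is surjective.
\end{lem}

\begin{proof}
In case (III), we have $c^2\equiv 0$, so $M$ is generated by global sections. Since $M|_F$ is a pencil, the map $H^0(X',M)\to H^0(F,M)$ is onto. The assertion follows from $\GG=M^{\oplus 2}$.

In case (II), we have $\GG=\OO(c)$ and $F\subset U$. We first show that $c^2\equiv 0$. Consider on $X$ the logarithmic Atiyah extension of the line bundle $\GG$:
\[ 0\to\OO_X\to\At\to\EE\to 0. \]
The bundle $\At$ is generically nef and has the same Chern classes as $\EE$. Suppose that $c^2.H^{n-2}>0$. Then Proposition \ref{filt}(iii) gives an inclusion $\OO(c)\subset\At$. There is no nonzero map $\OO(c)\to\OO_X$. Hence this subbundle maps isomorphically onto $\GG\subset\EE$. On $F$, it splits the Atiyah extension of $\GG|_F=\OO_{\PP^1}(2)$. This is impossible, since a line bundle with a holomorphic connection has degree zero.

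Thus $c^2\equiv 0$, and $\GG$ is generated by global sections by Lemma \ref{fano}. The image of the restriction map is then a Lie subalgebra of $\mathfrak{sl}_2$ with no common zero on $\PP^1$. So it is all of $\mathfrak{sl}_2$.
\end{proof}

\begin{thm}\label{sc}
Let $(X,D)$ be a pair of dimension $n\geq 2$ such that $X$ is simply connected, $-(K_X+D)$ is nef and $c_2(X,D).H^{n-2}=0$. Then $(X,D)$ is of toric type, and $H^1(X,\TT_X(-\log D))=0$.
\end{thm}

\begin{proof}
The vanishing follows from (\ref{eq2}) and Lemma \ref{fano}.

Let $G$ be the identity component of $\Aut(X',D')$. It is a linear algebraic group because $q(X')=0$, and its Lie algebra is $H^0(X',\EE)$. By Rosenlicht's theorem, $G$ acts on each unit $u_j$ through a character. These characters define a homomorphism $\chi:G\to T$. Its differential is the map $H^0(X',\EE)\to\C^s$ induced by (\ref{eq2}). This map is onto because $H^1(X',\GG)=0$. Hence $\chi$ is surjective.

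The kernel of $\chi$ has Lie algebra $H^0(X',\GG)$ and acts on $F$. We claim that its image in $\Aut(F)$ contains a torus of dimension $r$. There is nothing to prove for $r=0$. In case (I), the image is not unipotent by Lemma \ref{caseI}. In cases (II) and (III), it contains the identity component of $\Aut(F,D_F)$ by Lemma \ref{caseII}, and $(F,D_F)$ is of toric type.

The rank of linear algebraic groups is additive in exact sequences. So $G$ contains a torus of dimension $s+r=n$. Its action descends to $X$ by Blanchard's lemma, is faithful, and preserves $D$. Therefore $X$ is toric and $D$ is invariant. By Lemma \ref{toric}(i),
\[ 0=c_2(X,D).H^{n-2}=\sum_{i<j}\Gamma_i.\Gamma_j.H^{n-2}, \]
so the omitted divisors are pairwise disjoint.
\end{proof}

\section{Proof of the general case}\label{S4}

In this section $(X,D)$ is any pair of dimension $n\geq 2$ with $-(K_X+D)$ nef, and $\EE=\TT_X(-\log D)$.

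\begin{prop}\label{direct}
Condition {\rm (i)} of Theorem \ref{main} implies condition {\rm (iii)}.
\end{prop}

\begin{proof}
By Lemma \ref{gennef} and Proposition \ref{filt}, the bundle $\EE$ is nef. It is a subsheaf of $\TT_X$ of full rank, so Theorem \ref{known}(v) applies. After a finite \'etale cover, we get a smooth morphism $a:X\to A$ onto an abelian variety, with rationally connected fibers.

A nonzero section of the dual of a nef bundle has no zeros (cf.\ \cite{dps}). Apply this to the pullbacks of the 1-forms on $A$. It follows that $a$ is log smooth.

Let $(V,D_V)$ be any fiber. Then $V$ is simply connected, and $c_i(V,D_V)=c_i(\EE)|_V$. Since $\EE$ is nef, $c_2(\EE)$ is non-negative on every surface. Every surface is a component of a complete intersection of multiples of $H$. Hence $c_2(\EE)$ vanishes on every surface.

By Theorem \ref{sc}, the pair $(V,D_V)$ is of toric type and $H^1(V,\TT_V(-\log D_V))=0$. The same holds if $\dim V\leq 1$, for then $V$ is a point, or $\PP^1$ with at most two marked points.

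Thus $R^1a_*\TT_{X/A}(-\log D)=0$. So local vector fields on $A$ lift to vector fields tangent to $D$. Their flows trivialize the family of pairs.
\end{proof}

\begin{prop}\label{converse}
Condition {\rm (iii)} of Theorem \ref{main} implies condition {\rm (ii)}.
\end{prop}

\begin{proof}
We may replace $X$ by the cover. Let $a:X\to A$ be the bundle. It suffices to show that $\Omega_X(\log D)$ is an iterated extension of flat bundles and at most one further line bundle.

Let $b:X\to Z$ be any log smooth morphism with rational fibers. Then $b_*\Omega_{X/Z}(\log D)$ is a flat bundle. Indeed, residues identify it with the bundle associated with the local system of linear relations among the boundary components of the fibers.

Assume that the fiber of $a$ omits at most one invariant divisor. The logarithmic differentials of the characters which are units on its interior generate a subbundle of corank at most one. So $a^*a_*\Omega_{X/A}(\log D)$ is a flat subbundle of $\Omega_{X/A}(\log D)$ of corank at most one. Since $\Omega_A$ is trivial, we are done.

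Otherwise, by Lemma \ref{toric}(ii), the divisor $-(K_X+D)$ defines over $A$ a log smooth morphism $b:X\to Z$, where $Z\to A$ is a smooth $\PP^1$-fibration. The fibers of $b$ are toric varieties with their full boundaries. Hence $\Omega_{X/Z}(\log D)=b^*b_*\Omega_{X/Z}(\log D)$ is flat, and $\Omega_Z$ has a trivial subbundle of corank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality follows from Lemma \ref{gennef} and Proposition \ref{filt}. Clearly (ii) implies (i). The other implications are Propositions \ref{direct} and \ref{converse}.
\end{proof}

\begin{rem}
The nefness assumption cannot be dropped, even for $D=0$. Let $A$ be an abelian fivefold, and $X$ the blow-up of the singular points of $A/\{\pm 1\}$, with exceptional divisor $E$. Then $X$ is simply connected and has Kodaira dimension zero. Its total Chern class is $(1-E/2)^5(1+E)$. Hence $c_2(X)=\frac52E^2-\frac52E^2=0$ in rational cohomology, although $X$ is not toric.
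\end{rem}

\begin{thebibliography}{99}

\bibitem{bmsz} M.~Brown, J.~M\textsuperscript{c}Kernan, R.~Svaldi, H.~Zong, \textit{A geometric characterization of toric varieties}, Duke Math.\ J.\ \textbf{167} (2018).

\bibitem{cp} F.~Campana, M.~P\u{a}un, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ.\ Math.\ IH\'ES \textbf{129} (2019).

\bibitem{ca} F.~Catanese, \textit{Manifolds with trivial Chern classes II: manifolds isogenous to a torus product, coframed manifolds and a question by Baldassarri}, arXiv:2301.11751.

\bibitem{dps} J.-P.~Demailly, T.~Peternell, M.~Schneider, \textit{Compact complex manifolds with numerically effective tangent bundles}, J.\ Algebraic Geom.\ \textbf{3} (1994).

\bibitem{dr} S.~Druel, \textit{Projectively flat log smooth pairs}, Ann.\ Fac.\ Sci.\ Toulouse Math.

\bibitem{dl} S.~Druel, F.~Lo Bianco, \textit{Numerical characterization of some toric fiber bundles}, Math.\ Z.\ \textbf{300} (2022).

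\bibitem{fu} O.~Fujino, \textit{On subadditivity of the logarithmic Kodaira dimension}, J.\ Math.\ Soc.\ Japan \textbf{69} (2017); corrigendum, \textbf{72} (2020).

\bibitem{him} G.~Hosono, M.~Iwai, S.~Matsumura, \textit{On projective manifolds with pseudo-effective tangent bundle}, J.\ Inst.\ Math.\ Jussieu \textbf{21} (2022).

\bibitem{iw} M.~Iwai, \textit{On the structure of a log smooth pair in the equality case of the Bogomolov--Gieseker inequality}, Ann.\ Inst.\ Fourier.

\bibitem{ijz} M.~Iwai, S.~Jinnouchi, S.~Zhang, \textit{Semipositivity of the orbifold second Chern class in Fujiki's class}, arXiv:2607.18699.

\bibitem{im} M.~Iwai, S.~Matsumura, \textit{Abundance theorem for minimal compact K\"ahler manifolds with vanishing second Chern class}, arXiv:2205.10613.

\bibitem{ka} Y.~Kawamata, \textit{On the length of an extremal rational curve}, Invent.\ Math.\ \textbf{105} (1991).

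\bibitem{km} J.~Koll\'ar, S.~Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math.\ \textbf{134}, 1998.

\bibitem{la} A.~Langer, \textit{Semistable sheaves in positive characteristic}, Ann.\ of Math.\ \textbf{159} (2004).

\bibitem{mi} Y.~Miyaoka, \textit{The Chern classes and Kodaira dimension of a minimal variety}, Adv.\ Stud.\ Pure Math.\ \textbf{10} (1987).

\bibitem{na} N.~Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem{ou} W.~Ou, \textit{On generic nefness of tangent sheaves}, Math.\ Z.\ \textbf{304} (2023).

\bibitem{wi} J.~Winkelmann, \textit{On manifolds with trivial logarithmic tangent bundle}, Osaka J.\ Math.\ \textbf{41} (2004).

\end{thebibliography}

\end{document}
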